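\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,theorem,enumerate}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A_f}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Co}{\mathrm{Co}_0}
\newcommand{\al}{\alpha}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eop}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\theoremstyle{break}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}

\begin{document}

\begin{center}
{\Large\bf Automorphic products of singular weight\\[1mm] and commuting pairs in Conway's group}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{8mm}
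\noindent
We determine the restrictions to $1$-dimensional cusps of all holomorphic automorphic products of singular weight in signature $(n,2)$, $n>2$ and even. No assumption is made on the lattice or on the divisor. Up to a change of variable there are exactly $68$ non-zero restrictions, and they are precisely the eta functions of commuting pairs in Conway's group $\Co$. Single conjugacy classes account for only $54$ of them.

\vspace*{6mm}
\begin{tabular}{ll}
1 & Introduction\\
2 & Expansions at cusps\\
3 & The level of a boundary value\\
4 & Non-cuspidal boundary values\\
5 & Commuting pairs in Conway's group
\end{tabular}

\section{Introduction}

Borcherds' theta lift \cite{B98} produces automorphic forms on $\mathrm O_{n,2}(\R)$ with product expansions. Those which are holomorphic and have the smallest possible positive weight $k=n/2-1$, the singular weight, are rare. Many of them come from the orthogonal group $\Co$ of the Leech lattice $\Lambda$: every $g\in\Co$ with non-trivial fixed-point lattice gives one (see \cite{B92,S06,WW22}).

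The converse problem has been studied under restrictions on the lattice, for example in prime and squarefree level \cite{S06,S17,D,WW22}. Driscoll-Spittler, Scheithauer and Wilhelm \cite{DSW} showed that for even $n$ exactly $11$ regular lattices splitting $I\!I_{1,1}\oplus I\!I_{1,1}$ carry a reflective automorphic product of singular weight. Each of these products corresponds to a class $g$ in $\Co$ and restricts to the eta product $\eta_g$ on a suitable $1$-dimensional cusp. Sun, Wang and Williams \cite{SWW23,SWW26} removed all assumptions except the splitting and found $27$ products.

We extend the correspondence with Conway's group to arbitrary lattices. We call the restriction of an automorphic form to a $1$-dimensional cusp a {\em boundary value} if it is not identically zero. Every automorphic product of singular weight has one. Two elliptic modular forms of weight $k$ are {\em equivalent} if one is a multiple of a translate of the other under $\GL_2(\Q)^+$.

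The order of a modular form $f$ at the cusp $\gamma\infty$, $\gamma\in\SL_2(\Z)$, is the leading exponent of $q$ in $f|\gamma$. For $g\in\Co$ of cycle shape $\prod d^{\,b_d}$ we put
\[ \eta_g(\tau)=\prod\eta(d\tau)^{b_d},\qquad \nu(g)=\frac1{24}\sum \frac{b_d}{d}\,. \]
Suppose $g_1,g_2\in\Co$ commute and their common fixed-point lattice has rank $2k$. We write $\eta_{g_1,g_2}$ for the modular form of weight $k$ without zeros in the upper halfplane whose order at $a/c$ is $\nu(g_1^ag_2^c)$. It is a product of Siegel functions and is unique up to a constant. We have $\eta_{1,g}=\eta_g$. For pairs in $M_{24}$ such functions were introduced by Mason \cite{Ma}. Our main result is the following (see Theorem \ref{main}).

{\em Let $n>2$ be even. Up to equivalence, the boundary values of the holomorphic automorphic products of singular weight on even lattices of signature $(n,2)$ are exactly the functions $\eta_{g_1,g_2}$, where $g_1,g_2\in\Co$ commute and fix a lattice of rank $n-2$. There are $68$ classes in total:}
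\[ \renewcommand{\arraystretch}{1.2}
\begin{array}{l|cccccccc}
n&4&6&8&10&12&14&18&26\\ \hline
\text{classes}&31&20&7&5&1&2&1&1\\
\text{classes containing no }\eta_g&10&4&0&0&0&0&0&0
\end{array} \]

So the correspondence survives without regularity, reflectivity and splitting, but for $n=4$ and $6$ conjugacy classes have to be replaced by commuting pairs. The cuspidal part of the list is classical (see Theorem \ref{cusp}).

{\em The cusp forms among the boundary values are the $28$ multiplicative eta products of integral weight found by Dummit, Kisilevsky and McKay.}

The $11$ eta products of \cite{DSW} are among them.

We outline the proof. Wang and Williams \cite{WW23} showed that a product of singular weight changes sign under the reflections in its zeros. This forces a boundary value to have only simple zeros at the cusps, which leaves finitely many levels. In weight $1$ we get further restrictions from the functional equation of Eisenstein series. There remain $73$ candidates. Five of them are incompatible with the higher Fourier-Jacobi coefficients. For the converse we lift the characters of abelian orbifolds of the Leech lattice vertex operator algebra, and we find the required pairs in the stabilisers of deep holes. No computer calculation is needed.

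The theorem classifies boundary values and not the products themselves. We do not determine how many products share a boundary value, so the uniqueness statements of \cite{DSW,SWW26} are not extended. Nor do we prove that all boundary values of one product are equivalent. As in \cite{DSW}, odd $n$ is not treated.

The paper is organised as follows. Section 2 describes the expansions of a product of singular weight. In Section 3 we attach a level to a boundary value and treat the cusp forms. Section 4 deals with the other boundary values. In Section 5 we prove existence and summarise the classification.

\section{Expansions at cusps}

We describe the Fourier expansion of a product of singular weight and derive properties of its first Fourier-Jacobi coefficients.

\medskip

Until the end of Section 4, $L$ is an even lattice of signature $(n,2)$, $n>2$ and even, $V=L\otimes\Q$, and $\psi$ is a holomorphic automorphic product on $L$ of weight $k=n/2-1$. A {\em mirror} is a rational quadratic divisor on which $\psi$ vanishes. By \cite{WW23}, Theorem 1.2, the reflection in a mirror sends $\psi$ to $-\psi$.

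Let $c\subset V$ be an isotropic line and $V_c=c^\perp/c$. In the corresponding tube domain
\[ \psi=\sum_{\lambda\in V_c}a(\lambda)e^\lambda,\qquad e^\lambda=e(-(\lambda,Z))\,. \]
The support of $a$ is discrete and consists of isotropic vectors in the closure of the cone containing $\operatorname{Im}Z$. A non-zero vector in the support defines an isotropic plane on which $\psi$ does not vanish, so boundary values exist. The mirrors through $c$ are affine hyperplanes in the tube domain. The linear parts of their reflections generate a group $\mathcal W$ which preserves $|a|$. Let $C$ be a chamber of $\mathcal W$. The next proof follows Borcherds' treatment of the fake monster algebra \cite{B92}.

\begin{prp}\label{weyl}
We have $a(0)=0$ if and only if $c$ lies on a mirror. In this case the support contains a vector $\rho\in\overline C$ with the following properties:
\begin{enumerate}[i)]
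\item The support is contained in $\mathcal W(\Z_{>0}\,\rho)$.
\item Each wall of $C$ has a normal vector $\al$, called a simple root, with $(\rho,\al)=-\al^2/2$.
\item For a simple root $\al$ and $\lambda$ in the support, $j=-2(\lambda,\al)/\al^2$ is an integer and $a(\lambda+j\al)=-\epsilon_\al^{\,j}a(\lambda)$, where $|\epsilon_\al|=1$.
\end{enumerate}
\end{prp}
{\em Proof:} If the reflection in a mirror through $c$ fixes $e^\lambda$, then $a(\lambda)=0$. This applies to all $\lambda$ on a wall, including $0$.

By \cite{B98}, Theorem 13.3, $\psi$ is a product of a term $a(\rho)e^\rho$ and powers of factors $1-\zeta e^\mu$. The factors with $\mu$ on a given ray of positive norm multiply to a polynomial whose zeros are the mirrors in this direction. We may therefore assume that $(\mu,C)<0$ for all $\mu$. Then for each $y\in C$ the vector $\rho$ is the unique minimum of $-(\lambda,y)$ on the support. If no mirror passes through $c$, it follows that $\rho$ is fixed by an arithmetic subgroup of $\mathrm O(V_c)$, so $\rho=0$.

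Otherwise the invariance of the support shows that $\rho\in\overline C$, and $\rho$ lies on no wall. This gives ii). Let $\lambda\in\overline C$ be in the support. Both terms of $(\lambda,\rho)+(\lambda,\lambda-\rho)=0$ are non-positive. Hence $(\lambda,\rho)=0$ and $\lambda=j\rho$ with $j>0$.

The only isotropic vectors in $\rho+\Q\al$ are $\rho$ and $\rho+\al$. So the polynomial belonging to a wall is $1-\epsilon_\al e^\al$. The product of the reflections in two adjacent components of its zero set is the translation by $2\al/\al^2$, and it fixes $\psi$. This proves iii). Applying iii) to $j\rho$ gives i). \eop

Now let $f$ be the boundary value of $\psi$ at an isotropic plane $U\subset V$. Its cusps are the lines in $U$.

\begin{prp}\label{unit}
The function $f$ is a modular form of weight $k$ for a congruence subgroup and has no zeros in the upper halfplane. At a cusp where it vanishes, all exponents of its expansion are integral multiples of the first. The set of these cusps is the trace on $\PP^1(\Q)$ of an open and closed subset of $\PP^1(\A)$.
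\end{prp}
{\em Proof:} Since $V$ has Witt index $2$, the group $\Spin(V)$ has the congruence subgroup property \cite{Va}. So $\psi$ is fixed by the rational points $\Gamma$ of a compact open subgroup $\hat\Gamma\subset\Spin(V)(\A)$, and $f$ is a congruence form. Kudla \cite{K} expresses the leading Fourier-Jacobi coefficient of $\psi$ as a product of powers of eta and theta functions (see also \cite{DSW}, Theorem 4.2). No factor vanishes identically for a fixed $\tau$, so $f$ has no zeros. The statement on the exponents is Proposition \ref{weyl} i).

Whether $f$ vanishes at a primitive vector $x\in U\cap L$ depends only on congruence conditions. We must show that it is unchanged when $x$ is multiplied by $t\in\hat\Z^*$. By strong approximation for the stabiliser of an isotropic vector, rational isotropic vectors in one $\hat\Gamma$-orbit lie in one $\Gamma$-orbit. Suppose $x$ lies on the mirror $\beta^\perp$. As $\dim\beta^\perp\ge5$, the group $\Spin(\beta^\perp)(\A)$ moves $x$ to $tx$. By strong approximation for this group, $\hat\Gamma tx$ contains a rational vector in $\beta^\perp$. Hence $\psi$ vanishes at all rational vectors in $\hat\Gamma tx$. \eop

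Let $W=U^\perp/U$. This space is positive-definite of dimension $2k$. We write the Fourier-Jacobi expansion as
\[ \psi=f(\tau)+\sum_{m>0}\phi_m(\tau,z)e(m\omega) \]
and scale $\omega$ and the quadratic form so that the smallest $m$ which occurs is $1$. Since the weight is singular, $\phi_m$ is the theta function of a Schwartz function on $W\otimes\A$, and $\SL_2(\A)$ acts on it by the Weil representation of $W(1/m)$.

Let $x$ be a cusp at which $f$ vanishes. Choose a real multiple $\gamma_x\in\SL_2(\R)$ of a rational matrix with $\gamma_x\infty=x$ and
\[ f|\gamma_x=f_x(q+a_2q^2+\dots),\qquad \phi_m|\gamma_x=\sum_v\varphi_{m,x}(v)\,e\big(v^2\tau/2m+(v,z)\big)\,. \]
The support $X_x\subset W\otimes\R$ of $\varphi_{1,x}$ is periodic. Let $d_x$ be its number of points per unit volume and $K_x$ the lattice generated by its differences.

\begin{prp}\label{first}
\begin{enumerate}[i)]
\item We have $|\varphi_{1,x}|=|f_x|$ on $X_x$. The lattice $K_x$ is even, and distinct points of $X_x$ have distance at least $2$. If $a_m\ne0$, then $\phi_m\ne0$.
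\item Let $y\neq x$ be another cusp at which $f$ vanishes and $s$ the lower left entry of $\gamma_x^{-1}\gamma_y$. Then $X_x$ is invariant under translation by $sK_y'$ and
\[ d_x|f_x|^2=d_y|f_y|^2,\qquad d_xd_y\ge s^{-2k}\,. \]
\item If $f=\prod\eta(d\tau)^{b_d}=q+\dots$ vanishes at $1/c$, then $d_\infty^2\ge\prod\operatorname{lcm}(c,d)^{-b_d}$.
\end{enumerate}
\end{prp}
{\em Proof:} Write the exponents at $x$ as $(r,v,m)$, with norm $v^2-2rm$, and call $m$ the height. We can choose $C$ so that $\rho=(1,0,0)$. A simple root $\al$ has height $\al^2/2$, and every vector of positive height in the support is lowered by some simple reflection. Hence the vectors of height $1$ in the support are the $\rho+\al_v=(v^2/2,v,1)$, $v\in X_x$, where $\al_v$ runs through the simple roots of norm $2$. For $v\ne v'$ the number
\[ (\al_v,\al_{v'})=2-(v-v')^2/2 \]
is a non-positive integer. Also $m(\rho+\al_v)$ is conjugate to $m\rho$. This proves i).

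After modifying $\gamma_x,\gamma_y$ by translations, Poisson summation shows that $\sum\varphi_{1,y}(v)\delta_{v/s}$ is a multiple of the Fourier transform of $\sum\varphi_{1,x}(v)\delta_v$. This gives the periodicity. By Plancherel's formula both functions have the same mean square. The inequality is the uncertainty principle $|\operatorname{supp}\varphi|\,|\operatorname{supp}\hat\varphi|\ge|G|$ on a finite abelian group $G$.

For iii) take $x=\infty$ and $y=1/c$. If $f$ has order $1/w$ at $y$, then $s^2=c^2w$ and $|f_y|^2=w^k\prod((c,d)/d)^{b_d}$. Now apply ii). \eop

\begin{prp}\label{aniso}
Suppose $W\otimes\Q_p$ is anisotropic and the lattice $P=\{v\,|\,v^2/2m\in\Z_p\}$ is not unimodular. Then a theta function of index $m$ which is fixed by $\SL_2(\Z_p)$ vanishes.
\end{prp}
{\em Proof:} A fixed vector and its Fourier transform are supported on $P$. So the vector is also periodic under the dual of $P$, which is strictly larger. \eop

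\section{The level of a boundary value}

We show that $f$ is determined by a level and a finite set of cusps, and we classify the cuspidal boundary values.

\medskip

For $h^2|N$ let $\Gamma_{N,h}=\Gamma_0(N)\cap\Gamma_1(N/h)$.

\begin{prp}\label{level}
After replacing $f$ by an equivalent form, the unipotent elements of $\SL_2(\A)$ which fix $f$ topologically generate the closure of some $\Gamma_{N,h}$.
\end{prp}
{\em Proof:} The stabiliser of $f$ is open. It is compact because its rational points are discrete in $\SL_2(\R)$. With a unipotent element it contains all its local components, so the group in question is a product $\prod G_p$.

For unipotent $1+X,1+Y\in G_p$ compactness gives $\operatorname{tr}(XY)\in\Z_p$. Choose $X,Y$ such that the valuation $b$ of this trace is minimal. After conjugation we may take $X=\mat0100$ and $Y=\mat00{p^b}0$. The corresponding elements generate the closure of $\Gamma_1(p^b)$. If $1+\mat xyz{-x}\in G_p$ is unipotent, minimality gives $y\in\Z_p$ and $p^b|z$, hence $p^b|x^2$. The diagonal entries of its powers fill $1+x\Z_p$. So $G_p$ is the closure of $\Gamma_0(p^b)\cap\Gamma_1(p^j)$ with $b/2\le j\le b$. By strong approximation the local conjugations are achieved by one element of $\GL_2(\Q)^+$. \eop

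We normalise $f$ in this way and call $(N,h)$ its {\em level}. By the {\em width} of a cusp we mean the width of its unipotent stabiliser in $\Gamma_{N,h}$. By Proposition \ref{unit} the order of $f$ at a cusp of width $w$ is $0$ or $1/w$. For $c|N$ the width of $a/c$ is $t$ times its width for $\Gamma_0(N)$, where $t=(c,N/c)/(c,N/c,h)$.

A {\em class} is an orbit of the closure of $\Gamma_{N,h}$ on $\PP^1(\A)$. Let $S$ be the set of classes on which $f$ vanishes and $T$ its complement. The level and $T$ determine $f$ up to a constant.

A class is a tuple of local classes. For $p^b\|N$ the $p$-adic classes correspond to the vertices of the Bruhat-Tits tree at distance $b/2$ from the midpoint of the segment defining $\Gamma_0(p^b)$. A class consists of the ends beyond its vertex. We call two local classes {\em siblings} if they have distance $2$ and {\em opposite} if they have distance $b$. Let $h_0$ be the largest integer with $h_0^2|N$. If $h_0|24$, the classes are just the cusps of $\Gamma_0(N)$. The normaliser of $\Gamma_{N,h}$ contains $\Gamma_0(N)$, the Atkin-Lehner involutions and $\tau\mapsto\tau+1/h$. It is transitive on the cusps with $t=1$. We consider $T$ up to this group.

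Write $N=h^2l$ and $\iota(N)=N\prod_{p|N}(1+1/p)$, and put
\[ \eta_{N,h}=\prod_{d|l}\eta(hd\tau)^{b_d},\qquad b_d=\frac{24}{h\,\iota(l)}\prod_{p|(d,l/d)}\Big(1-\frac1p\Big)\,. \]
This function has order $1/w$ at every cusp of width $w$. Indeed, in the variable $h\tau$ the width of $a/c$ is $hl/(c,l)$, and the identity $\sum b_d(c,d)^2/24d=(c,l)/hl$ can be checked prime by prime. The weight of $\eta_{N,h}$ is
\[ \Sigma=\frac{12}h\prod_{p^e\|l}\frac{2p+(e-1)(p-1)}{p^e(p+1)}\,. \]

Let $x$ be a class with $t=1$ and $p$ a prime dividing $h$. Move $x$ to $\infty$ and let $u_{x,p}$ be the element corresponding to $\tau\mapsto\tau+1/p$. Among the $p$-adic classes opposite to $x$ it permutes siblings cyclically. It fixes all other local classes.

\begin{prp}\label{valence}
All classes in $T$ have $t=1$, and
\begin{equation}\label{val} |T|=(\Sigma-k)\,\iota(N)/12\,. \end{equation}
Moreover $T$ satisfies the following condition:
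\begin{enumerate}
\item[\rm(P)] If $x\in T$ and $p|h$, then $T$ is not invariant under $u_{x,p}$.
\end{enumerate}
\end{prp}
{\em Proof:} A unipotent element $u$ of the normaliser which preserves $T$ multiplies $f$ by a constant. If $u$ fixes a cusp in $T$, the constant is $1$, and so $u\in\Gamma_{N,h}$. This proves (P). It also gives $t=1$ on $T$, because the unipotent elements of $\Gamma_0(N)$ lie in $\Gamma_{N,h_0}$ and fix all classes. By the valence formula the average order of $f$ over $\PP^1(\hat\Z)$ is $k/12$. A class with $t=1$ contributes $1/\iota(N)$ to the average order of $\eta_{N,h}$. This gives \eqref{val}. \eop

\begin{thm}\label{cusp}
A cuspidal boundary value is equivalent to one of the following $28$ eta products:
\[ \renewcommand{\arraystretch}{1.2}
\begin{array}{c|l}
k& \text{shape}\\ \hline
\ge5&1^{24},\ 1^82^8,\ 1^63^6,\ 2^{12},\ 1^42^24^4\\
4&1^45^4,\ 1^22^23^26^2,\ 2^44^4,\ 3^8\\
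3&1^37^3,\ 1^22^14^18^2,\ 2^36^3,\ 4^6\\
2&1^211^2,\ 1^12^17^114^1,\ 1^13^15^115^1,\ 2^14^16^112^1,\ 2^210^2,\ 3^29^2,\ 4^28^2,\ 6^4\\
1&1^123^1,\ 2^122^1,\ 3^121^1,\ 4^120^1,\ 6^118^1,\ 8^116^1,\ 12^2
\end{array} \]
\end{thm}
{\em Proof:} If $T$ is empty, then $f=\eta_{N,h}=q-b_1q^{h+1}+\dots$. The coefficients of a congruence form have bounded denominators, and a power of $f$ has integral coefficients. By Gauss' lemma $b_1\in\Z$, i.e.\ $h\,\iota(l)$ divides $24$. The solutions with integral weight are those listed. \eop

These are the forms of integral weight in the list of \cite{DKM}.

\section{Non-cuspidal boundary values}

We show that there are at most $40$ boundary values which are not cusp forms.

\medskip

We denote the $2$-adic classes with $t=1$ by $1,2,\dots$. If there are at least four, we number them so that $2i-1$ and $2i$ are siblings. The classes at the odd prime dividing $N$ are $a,b,\dots$. An entry $\Delta$ for $T$ means two classes which differ exactly at the primes dividing $\Delta$.

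\begin{thm}\label{eis}
A non-cuspidal boundary value is equivalent to one of the $29$ eta quotients in Table 1 or to one of the $11$ forms in Table 2.
\end{thm}

\begin{table}[ht]\centering\small
\[ \renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|l|l}
N,h&k&T&\text{shape}\\ \hline
2,1&4&1&1^{-8}2^{16}\\
3,1&3&a&1^{-3}3^9\\
4,1&3&1&1^{-4}2^64^4\\
&1&1,2&4^{-2}8^4\\
5,1&2&a&1^{-1}5^5\\
6,1&3&1a&1^{-4}2^53^46^1\\
&2&1a,1b&1^{-2}2^43^{-2}6^4\\
&2&1a,2a&1^{-1}2^{-1}3^36^3\\
&1&1a,1b,2a&1^12^{-2}3^{-3}6^6\\
8,1&2&1&1^{-2}2^34^18^2\\
&1&1,2&2^24^{-1}8^{-1}16^2\\
10,1&2&1a&1^{-2}2^35^210^1\\
12,1&2&1a&1^{-2}2^23^24^112^1\\
&1&1a,1b,2a&1^{-1}2^33^{-1}4^{-2}6^112^2\\
4,2&2&1,2&2^{-4}4^8\\
8,2&2&1,3&1^42^{-2}4^{-2}8^4\\
12,2&1&1a,1b,2a,2b&2^{-1}4^26^{-1}12^2\\
&1&1a,1b,2a,3b&1^32^{-1}3^{-1}4^{-1}6^{-1}12^3\\
9,3&2&a,b&1^33^{-2}9^3\\
&1&a,b,c&3^{-1}9^3\\
18,3&1&1a,1b,1c,2a,2b&1^22^{-1}3^{-1}9^118^1\\
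16,4&1&1,2,3,5&1^22^{-1}8^{-1}16^2\\
14,1&1&\Delta=7&1^{-1}2^27^{-1}14^2\\
15,1&1&\Delta=15&1^23^{-1}5^{-1}15^2\\
20,1&1&\Delta=4&1^{-1}2^24^{-1}5^120^1\\
&1&\Delta=20&1^12^14^{-1}5^{-1}10^120^1\\
24,1&1&\Delta=8&1^{-1}2^13^14^18^{-1}24^1\\
&1&\Delta=24&1^13^{-1}4^16^18^{-1}24^1\\
30,1&1&\Delta=15&1^13^{-1}5^{-1}6^110^115^1
\end{array} \]
\caption{Eta quotients. The shapes $4^{-2}8^4$ and $2^24^{-1}8^{-1}16^2$ are equivalent to $\theta(\tau)^2$ and $\theta(\tau)\theta(2\tau)$, where $\theta=\sum q^{j^2}$. The others are already normalised.}
\end{table}

\begin{table}[ht]\centering\small
\[ \renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|l|l|l}
N,h&k&T&\text{hole}&\text{group}\\ \hline
12,2&2&1a,2a&A_5^4D_4&\la t_1,-s_{12},-s_{13}\ra\\
18,3&2&1a,1b&A_5^4D_4&\la t_1,t_2,s_{12}\ra\\
16,4&2&1,3&A_3^8&\la u,-v\ra\\
24,2&1&1a,1b,3a,4b&A_3^8&\la u,v^2,r\ra\\
48,4&1&1a,3a,2b,4b&A_3^8&\la u,-v,r\ra\\
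32,4&1&\text{one of each pair of siblings}&A_7^2D_5^2&\la u,v\ra,\ \la -u,v\ra\\
36,3&1&1a,1b,2a,2b&A_5^4D_4&\la t_1,t_2,s_{12},-s_{34}\ra\\
&1&1a,1b,2c,2d&A_5^4D_4&\la t_1,t_2,s_{12},s_{34}\ra\\
36,6&1&1a,1b,2a,2c,3b,3c&A_5^4D_4&\la t_1,t_2,s_{12},s_{13}\ra\\
&1&1a,1b,1c,2a,2b,2c&A_2^{12}&\la u,v,r,r'\ra
\end{array} \]
\caption{The remaining forms. There are two of level $(32,4)$. The last two columns are explained in Section 5.}
\end{table}

We first show that $f$ is in the tables or is one of the following five exceptions, which we then exclude.
\[ \renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|l}
&N,h&k&\\ \hline
\mathrm{E}_1&6,1&2&T=\{1a,2b\}\\
\mathrm{E}_2&12,2&2&T=\{1a,2b\}\\
\mathrm{E}_3&18,3&2&T=\{1a,2b\}\\
\mathrm{E}_4&18,3&1&S=\{1a,1b,2c\}\\
\mathrm{E}_5&36,6&1&S=\{1a,1b,2a,2c,3b,3c\}
\end{array} \]

\subsection*{Small levels}

Suppose $\Sigma>2$. By \eqref{val} this holds whenever $k\ge2$. The level is then $(N,1)$ with $N\le10$ or $N=12$, or one of
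\[ (4,2),\ (8,2),\ (12,2),\ (16,2),\ (9,3),\ (18,3),\ (16,4),\ (25,5)\,. \]

For $h=1$ the Atkin-Lehner involutions act simply transitively on the classes with $t=1$. Equation \eqref{val} has no solution with $T\ne\emptyset$ for $N=1,7,9$. In the other cases $|T|$ determines $T$, except that there are three possibilities for $N=6$ and $|T|=2$. We obtain entries of Table 1 and $\mathrm E_1$.

For $h>1$ condition (P) excludes the following sets:
\begin{enumerate}[i)]
\item $|T|=1$ in all levels, and $|T|=3$ in levels $(8,2)$ and $(16,2)$,
\item unions of pairs of siblings in levels $(8,2)$ and $(16,4)$,
\item $T=\{1a,1b\}$ and $S=\{1a,2a\}$ in level $(12,2)$,
\item $T=\{1a,2a\}$ and $S=\{1a,1b,1c\}$ in level $(18,3)$.
\end{enumerate}
The other solutions of \eqref{val} are entries of the tables and $\mathrm E_2,\mathrm E_3,\mathrm E_4$.

\subsection*{Weight one}

Now suppose $k=1$ and $1<\Sigma\le2$. The inequality $\Sigma>1$ forces $l\le22$, $24\le l\le28$, $l=30$ or $l=36$. The integral solutions of \eqref{val} are:
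\[ \renewcommand{\arraystretch}{1.2}
\begin{array}{c|l}
|T|&(N,h)\\ \hline
1&(11,1),(22,1),(28,1),(121,11)\\
2&(14,1),(15,1),(20,1),(24,1),(30,1),(28,2),(32,2),\\
&(36,2),(40,2),(48,2),(45,3),(64,4),(75,5),(98,7)\\
3&(20,2),(27,3),(54,3),(81,9),(100,10)\\
4&(24,2),(36,3),(32,4),(48,4),(72,6),(64,8)\\
6&(36,6)
\end{array} \]

Let $\chi$ be the odd quadratic character of the binary space $W$ and $\Delta=\prod\Delta_p$ its conductor. The constant terms of $f$ define a function $\kappa$ on the primitive vectors of $\hat\Z^2$ whose support is $T$.

\begin{prp}\label{cm}
We have $\kappa(tx)=\chi(t)\kappa(x)$ for $t\in\hat\Z^*$, and $N/h=\operatorname{lcm}(\Delta,N/h_0)$.
\end{prp}
{\em Proof:} Let $p$ be a large prime with $\chi(p)=-1$. By Proposition \ref{aniso} we have $\phi_m=0$ if $p\|m$, and so $a_m=0$ at a cusp $y$ where $f$ vanishes. Hence the image of $f|\gamma_y$ under the Hecke operator at $p$ is a series in $q^p$. Having level prime to $p$, it vanishes. The characters of an Eisenstein series occurring in $f|\gamma_y$ therefore satisfy $\chi_1(p)=-\chi_2(p)$ for all these $p$. So $\chi_1/\chi_2=\chi$, which is the first claim.

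The group $\Gamma_{N,h_0}$ acts on $f$ by a character. Evaluating it on $\kappa$ we see that it is $\mat abcd\mapsto\chi(d)$. The second claim now follows from the definition of the level. \eop

Thus $\kappa$ lies in the unitary principal series $\bigotimes I(\chi_p)$. We recall some facts on Eisenstein series of weight $1$ (cf.\ \cite{KY}). The series attached to a vector $\kappa'$ has constant term $\kappa'+M\kappa'$, where the intertwining operator $M=\bigotimes M_p$ is a product of unitary involutions. Hence
\[ M\kappa=\kappa\,. \]
If $p$ splits in $\Q(\sqrt{-\Delta})$, then $M_p=1$. Otherwise $M_p$ acts in the model $L^2(\Q_p)$, up to sign, by multiplying the Fourier transform with $\chi_p$. Its kernel is $C_p\chi_p(u-v)/|u-v|$, with $|C_p|=2p/(p+1)$ for inert $p$ and $|C_p|=\sqrt{\Delta_p}$ for ramified $p$.

Each local class with $t=1$ carries a unit vector invariant under $\Gamma_{N,h}$, unique up to a phase. For the classes $j/h+\Z_p$ it is the characteristic function. Integrating the kernel gives the absolute value of the entry of $M_p$ between classes at distance $d$, where $p^b\|N$:
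\[ \renewcommand{\arraystretch}{1.3}
\begin{array}{l|l}
p\text{ inert}&\frac{p-1}{p+1}\text{ if }d=0,\quad \frac{2p}{p+1}\,p^{-d/2}\text{ if }d>0\\
p\text{ ramified}&\sqrt{\Delta_p/p^d}\,\text{ if }d=b\text{ or }p^{d/2}\ge\Delta_p,\quad 0\text{ otherwise}
\end{array} \]
Some prime ramifies, so the $T\times T$ block $B$ of $M$ has zero diagonal. It has the eigenvalue $1$, and therefore
\begin{equation}\label{frob} \Big(1-\frac1{|T|}\Big)\sum_{x,y\in T}|B_{xy}|^2\ge1\,. \end{equation}
This excludes $|T|=1$. We go through the other cases.

\medskip
{\em The case $|T|=2$.} All local entries between the two classes must have absolute value $1$. So $\Delta$ is a Hall divisor of $N$, the primes dividing $N/\Delta$ split, and the two classes differ exactly at the primes dividing $\Delta$. Together with Proposition \ref{cm} this leaves the last seven entries of Table 1 and level $(28,2)$ with $\Delta=7$. The latter violates (P).

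\medskip
{\em The case $|T|=3$.} Proposition \ref{cm} excludes $N=20,100$ and gives $\Delta=3$ otherwise. For $N=54$ the left side of \eqref{frob} is at most $68/81$. For $N=27,81$ it is at most $20/27$ unless $T$ consists of three siblings, which violates (P).

\medskip
{\em Levels $(24,2)$ and $(48,4)$.} Write $\kappa=(u,u')$ according to the $3$-adic class.

If $\Delta=3$, then $u'$ is proportional to $M_2u$. Up to phases $3M_2$ is
\[ \left(\begin{smallmatrix}1&-2&\sqrt2&\sqrt2\\-2&1&\sqrt2&\sqrt2\\\sqrt2&\sqrt2&-1&2\\\sqrt2&\sqrt2&2&-1\end{smallmatrix}\right) \]
for $N=24$. For $N=48$ it has entries $-2$ between siblings and $1$ elsewhere. No entry vanishes, so $u$ and $u'$ both have two non-zero entries. If $u$ is supported on siblings, then $u=(1,-1,0,\dots)$ up to a factor, and (P) fails. Otherwise we may take $u=(1,0,s,0,\dots)$. We find $s=\sqrt2$ or $-1/\sqrt2$ for $N=24$ and $s=-1$ for $N=48$. These give the entries of Table 2.

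If $\Delta=4$, then $\pm2M_2u=u+\sqrt3u'$, and by symmetry we may assume that $u$ has at most two non-zero entries. The entries of $M_2$ vanish except between opposite classes, where their squares are $\beta=1/2$ or $1/4$. If $u$ has one non-zero entry, then (P) fails for $N=24$ and $|T|=6$ for $N=48$. If $u$ is supported on two siblings, then $|T|>4$. Otherwise $u'$ must be supported on the siblings of the two classes carrying $u$. Taking norms gives $4=1+4\beta$, which is false.

\medskip
{\em Level $(36,3)$.} Here $\Delta=4$ and $\kappa=(u,M_3u)$ up to a phase, with $2M_3=(2\delta_{ij}-1)$. Again both parts have two non-zero entries, so $u=(1,\pm1,0,0)$. This gives the two entries of Table 2.

\medskip
{\em Level $(72,6)$.} One of the primes $2,3$ is inert and the other ramified. Regard $\kappa$ as a $4\times4$ matrix. Then $M'\kappa=\kappa M''$, where $M'$ has no zero entry and $M''$ is unitary with zero diagonal and entries of absolute value less than $1$. Suppose $\kappa_{ij}$ is the only non-zero entry of its column. Then all rows of $\kappa$ are non-zero, so each has one non-zero entry. This gives $(\kappa M'')_{ij}=0\ne(M'\kappa)_{ij}$. Hence $\kappa$ and $\kappa M''$ are supported on the same two columns. This is impossible because $M''$ preserves norms.

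\medskip
{\em Level $(64,8)$.} If $\Delta=8$, the left side of \eqref{frob} is at most $15/16$. Let $\Delta=4$. The Jacobi theta constants $\theta_2,\theta_3,\theta_4$, evaluated at $8\tau$, embed $X_0(64)$ as the Fermat quartic, with four cusps on each coordinate line. Their quadratic monomials span the $6$-dimensional space of forms of weight $1$ and character $\chi$. So $f$ defines a conic through $8$ cusps, which must consist of two coordinate lines. Then (P) fails.

\medskip
{\em Level $(32,4)$.} The cusps of the elliptic curve $X_0(32)$ form a group $\Z/4\times\Z/2$. The pairs of siblings are the cosets of its subgroup $H$ of doubles. The sum of the points of $S$ depends only on the character of $f$. The eta quotients $4^{-2}8^4$ and $2^24^{-1}8^{-1}16^2$ realise the two possible characters, and each has simple zeros at two pairs of siblings. So the sum lies in $H$. Hence $S$ consists of two pairs of siblings, which violates (P), or meets every pair once. The $16$ sets of the second kind form two orbits, distinguished by the character.

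\medskip
{\em Level $(36,6)$.} The curve is $X(6)$. Its cusps form a group $\Z/3\times(\Z/2)^2$, whose factors correspond to the $2$-adic and $3$-adic classes. The eta quotient $1^12^{-2}3^{-3}6^6$ has simple zeros on a $2\times3$ block, which has sum $0$. Hence $S$ has sum $0$. This means that its row sums are congruent modulo $3$ and its column sums are congruent modulo $2$. There are four such configurations: the block, which violates (P), the two entries of Table 2, and $\mathrm E_5$.

\subsection*{The five exceptions}

\begin{prp}
The cases $\mathrm E_1,\dots,\mathrm E_4$ do not occur.
\end{prp}
{\em Proof:} The unit balls around the points of $X_\infty$ form a packing. Hence $d_\infty\le1/\pi$ if $k=1$. If $k=2$, Blichfeldt's bound \cite{Bl} gives $d_\infty\le3/(2\pi^2)<1/6$. The cases $\mathrm E_1$, $\mathrm E_2$, $\mathrm E_4$ are represented by the eta quotients
\[ 1^72^{-5}3^{-5}6^7,\qquad 1^{-1}2^73^34^{-4}6^{-5}12^4,\qquad 1^{-2}2^13^76^{-4}9^{-3}18^3\,. \]
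Proposition \ref{first} iii) with $c=1,1,3$ gives $d_\infty\ge1/6$, $1/6$, $1/3$, a contradiction in each case.

In case $\mathrm E_3$ we may assume $\infty,0\in S$. Then $\sqrt{18}K_0'\subset K_\infty$, so the level of $K_0$ divides $18$. The character of $W$ is even and therefore trivial. So $W$ is similar to the norm form of a definite quaternion algebra. Let $p$ be a ramified prime and average $\psi$ over $\SL_2(\Z_p)$. By Proposition \ref{aniso} the result depends only on $\tau$. Its Fourier support is invariant under an arithmetic subgroup of $\mathrm O(V_c)$, so it is constant and hence zero. But the two classes in $T$ differ at two primes, so the constant terms of $f$ cannot cancel in the average. \eop

\begin{prp}
The case $\mathrm E_5$ does not occur.
\end{prp}
{\em Proof:} The symmetries of $S$, including the antiholomorphic ones, act transitively on $S$. So $|f_x|$ and $d_x$ do not depend on $x\in S$. For each $x\in S$ there is a class $y\in S$ opposite to it at both primes, and we can move them to $\infty$ and $0$. Then $s=6$ in Proposition \ref{first}, and $d_x\ge1/6$.

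First we show $|a_2|=1$. The coefficient $a_2$ is a linear function of the orders of $f$. Equivariance under $\tau\mapsto\tau+1/6$ shows that it is a fixed multiple of $\sum_{j/6\in S}e(-j/6)$. The example $1^12^{-2}3^{-3}6^6$ shows that the multiple is $-1$. In case $\mathrm E_5$ the sum has three terms, two of which cancel. In particular both parities of $j$ occur.

Next we determine $K_x$. Since $\Delta=3$, its determinant is three times a square. The determinant is at most $36$ and the level divides $36$. So $K_x$ is $A_2$, $A_2(2)$, $A_2(3)$ or $\la2\ra\oplus\la6\ra$. No two points of $X_x$ differ by a vector of norm $2$. In the last case this gives $d_x\le1/(2\sqrt{12})<1/6$. If $K_x=A_2$, then $X_x$ contains a proportion between $\sqrt3/6$ and $1/3$ of the lattice points. The index of $6K_y'$ divides $12$, so the proportion is $1/3$. Then every triangle has exactly one vertex in $X_x$, so $X_x$ is a coset of a sublattice of index $3$. This contradicts the definition of $K_x$. If $K_x=A_2(3)$, then $K_y$ contains $6K_x'\simeq A_2(4)$. This is impossible for $A_2(2)$ and $A_2(3)$, which do not represent $8$.

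Hence all $K_x$ are isomorphic to the ring $\OO$ of Eisenstein integers with $v^2=4|v|^2$, and $6K_y'=\sqrt{-3}\,\OO$. Up to translation $X_x$ consists of two or three cosets of $\sqrt{-3}\,\OO$ in $\OO$.

Now we compute $\phi_2$. Suppose $\beta$ is a simple root of height $2$ and $\rho+\beta=(w^2,2w,2)$. Then $(\al_v,\beta)=3-(w-v)^2$ is even and non-positive for all $v\in X_x$. The parity forces $w\in\frac12\OO\setminus\OO$. So $w$ is the midpoint of an edge of $\OO$. One end $v$ of this edge lies in $X_x$, and $(w-v)^2=1$ is a contradiction. Lowering by simple reflections we now see that a vector of height $2$ in the support is $2(\rho+\al_v)$, or $\rho+\al_v+\al_{v'}$ with $(v-v')^2=4$. Put $\epsilon(v)=\epsilon_{\al_v}$, and $\epsilon(v)=0$ outside $X_x$. Proposition \ref{weyl} gives
\begin{equation}\label{second} \varphi_{2,x}(2v)=-f_xa_2\,\epsilon(v)^2,\qquad\varphi_{2,x}(v+v')=f_x\,\epsilon(v)\epsilon(v')\,. \end{equation}
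Each point of $X_x$ has at least three neighbours in $X_x$. So the proportion $\pi_x$ of the mean square of $\varphi_{2,x}$ which is carried by $2X_x$ is at most $2/5$.

Using the Heisenberg group we arrange $X_\infty,X_0\subset\OO$. At $\infty$ the function $\epsilon$ is then periodic modulo $\sqrt{-3}$. By \eqref{second}, $\varphi_{2,\infty}$ is a function on $\OO/2\times\OO/\sqrt{-3}$. It equals some function $B_0$ on the fibre over $0$ and a single function $B_1$ on the other three fibres.

To pass to the cusp $j/6\in S$ we multiply $\varphi_{m,\infty}(v)$ by $e(jv^2/12m)$ and take the Fourier transform. For $m=1$ the factor is periodic modulo $\sqrt{-3}$, so $X_{j/6}\subset\OO$. For $m=2$ it is $(-1)^{j|v|^2}$ times such a function. Therefore
\[ \pi_\infty=\frac{\|B_0\|^2}{\|B_0\|^2+3\|B_1\|^2},\qquad \pi_{j/6}=\frac{\|B_0+3(-1)^jB_1\|^2}{4(\|B_0\|^2+3\|B_1\|^2)}\,. \]
For odd $j$ we obtain $\pi_\infty+\pi_0+\pi_{j/6}=3/2>6/5$, a contradiction. \eop

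This completes the proof of Theorem \ref{eis}.

\section{Commuting pairs in Conway's group}

We attach an automorphic product of singular weight to a commuting pair in $\Co$. Then we show that all remaining candidates arise in this way.

\subsection*{Existence}

For cyclic groups products of this kind are constructed in \cite{S06,WW22}. Siegel modular forms for commuting pairs in $M_{24}$ were studied in \cite{PV}.

\begin{thm}\label{exist}
Let $g_1,g_2\in\Co$ commute, with common fixed-point lattice $K$ of even rank $2k>0$. Then $\eta_{g_1,g_2}$ is a boundary value of a holomorphic automorphic product of singular weight in signature $(2k+2,2)$.
\end{thm}
{\em Proof:} Choose lifts $\hat g_i$ of finite order to the lattice vertex operator algebra $V_\Lambda$ which act trivially on $V_K$. Their commutator lies in $\mathcal T=\operatorname{Hom}(\Lambda/K,\Q/\Z)$. Since $\Lambda/K$ has no invariants, $\mathcal T=(1-g_1)\mathcal T+(1-g_2)\mathcal T$. So we can modify the lifts by elements of $\mathcal T$ in such a way that they generate a finite abelian group $A$.

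The algebra $V_\Lambda^A$ is strongly rational \cite{CM}. Its module category is that of a twisted Drinfeld double of $A$ \cite{DNR}. As $A$ has two generators, this category is pointed (\cite{HLYY}, Proposition 3.3). The irreducible modules are therefore indexed by a discriminant form $D$ of order $|A|^2$, whose quadratic form $\mathrm q$ we take to be minus the conformal weight. The submodules of $V_\Lambda$ form an isotropic subgroup $\hat A$ with $\hat A^\perp=\hat A$, and $D/\hat A=A$.

Decompose the Jacobi trace function of the module $\gamma\in D$ under $V_K$ as $\sum_{\mu\in K'/K}F_{\mu,\gamma}\theta_\mu$. These functions transform with Zhu's matrices \cite{Mi,KM}, which here form the dual Weil representation of $D$ \cite{EMS}. Hence $F=(F_{\mu,\gamma})$ is a modular form of weight $-k$ for the Weil representation of $K'/K\oplus D$. Its coefficients are non-negative integers.

Next we realise $D$ by a lattice. Choose a homomorphism $x:\Z^2\to D$ sending the standard basis to lifts of $\hat g_1,\hat g_2$, and a rational bilinear form $\beta$ with $\beta(u,u)=\mathrm q(x(u))\bmod1$. Give $\Q^2\oplus(\Q^2)^*$ the quadratic form $(u,\lambda)\mapsto\lambda(u)$. Let $P$ consist of the pairs with $u\in\Z^2$ and
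\[ \lambda=\beta(u,\cdot)+(\xi,x(\cdot))\bmod(\Z^2)^* \]
for some $\xi\in\hat A$. The map $(u,\lambda)\mapsto x(u)+\xi$ is onto $D$ and preserves the quadratic form modulo $1$. Since $P$ has covolume $1/|A|$, the kernel is $H=P'$. So $H$ is an even lattice of signature $(2,2)$ with discriminant form $D$. The isotropic plane $U=(\Q^2)^*$ satisfies $(H'\cap U)/(H\cap U)=\hat A$.

Let $\psi$ be the theta lift of $F$ on $K\oplus H$. It is holomorphic. The weight-$1$ space of $V_\Lambda$ is $\Lambda\otimes\mathbb C$. So for $\xi\in\hat A$ the constant term $m_\xi$ of $F_{0,\xi}$ is the multiplicity of $\xi$ in this space, and the coefficient of $q^{-\mu^2/2}$ in $F_{\mu,\xi}$ vanishes for $\mu\in K'\setminus\{0\}$. In particular $\psi$ has weight $k$.

By Kudla's formula (\cite{DSW}, Theorem 4.2) the order of $\psi$ at $U$ is $\sum m_\xi/24-1=0$. The boundary value is $\eta^{2k}$ times the Siegel functions of the torsion points $\xi\ne0$, taken to the powers $m_\xi/2$. With a suitable orientation its order at $a/c$ is
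\[ \frac14\sum_\xi m_\xi B_2\big(\xi(\hat g_1^a\hat g_2^c)\big)\,, \]
where $B_2$ is the periodic Bernoulli function. Since $\sum_{j\bmod d}B_2(j/d)=1/(6d)$, this equals $\nu(g_1^ag_2^c)$. \eop

\subsection*{The pairs}

All shapes in Table 1 are cycle shapes in $\Co$ \cite{Ko}. So are those in Theorem \ref{cusp}, except for $3^29^2$, $6^118^1$ and $8^116^1$. It remains to realise these three and the entries of Table 2.

\medskip
{\em The three cusp forms.} Suppose a pair acts on $\Lambda\otimes\Q$ by a permutation representation. Then $\eta_{g_1,g_2}$ is the product over the orbits of the eta functions of the stabilisers in $\Z^2$. We use the subgroup $2^{12}{:}M_{24}$ of $\Co$.

A Sylow $3$-subgroup of $M_{24}$ is extraspecial of order $27$ with centre of type $1^63^6$. The centre and an element of type $3^8$ generate a group with orbits of lengths $3,3,9,9$. This gives $3^29^2$. The subcode of the Golay code fixed by this group has dimension $4/2=2$, so it contains a dodecad. Adjoining the sign change on this dodecad gives a permutation representation with orbits of lengths $6$ and $18$, and hence $6^118^1$.

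The stabiliser of an octad acts on the other $16$ points as $\mathrm{AGL}_4(2)$. It acts on the octad through $\GL_4(2)$, where transvections have no fixed points. Let $\mathfrak m$ be the maximal ideal of $\mathbb F_2[x,y]/(xy,x^2-y^3)$. The group $1+\mathfrak m\simeq(\Z/4)^2$ acts regularly on the affine space $1+\mathfrak m$. Its image in $\GL(\mathfrak m)$ has order $8$. The three involutions in the image come from $1+x$, $1+y^2$, $1+x+y^2$ and are transvections. So the orbits have lengths $8$ and $16$, which gives $8^116^1$.

\medskip
For Table 2 we use the stabilisers of deep holes of $\Lambda$ (\cite{CS}, Chapters 16, 23 and 24). The glue code of a Niemeier lattice and the automorphisms of this code act on the extended Dynkin diagram and define elements of $\Co$. The cycle shape of such an element is its cycle shape on the nodes divided by that on the components. We write the groups multiplicatively, and $-g$ is the product of $g$ with $-1\in\Co$. Each group in Table 2 is abelian with two generators. The values of $\nu$ below give the orders of its eta function, and they agree with the level and the set $T$ in the table.

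\medskip
{\em The hole $A_5^4D_4$.} Let $t_j$ be a glue vector of order $3$ which vanishes on the $j$-th copy of $A_5$. Let $s_{ii'}$ be the glue vector of order $2$ which is non-zero on exactly the copies $i$ and $i'$ of $A_5$. It is also non-zero on $D_4$. We have
\[ \renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c|c|c}
g&t_j&s_{ii'}&-s_{ii'}&t_js_{ii'}&-t_js_{ii'}&\pm t_js_{12}s_{34}\\ \hline
24\nu(g)&8&12&0&0\text{ or }4&4\text{ or }0&2
\end{array} \]
where the first alternative holds if $j\in\{i,i'\}$.

\medskip
{\em The hole $A_3^8$.} Index the components by $\infty,0,\dots,6$. The automorphism $r:j\mapsto2j$ fixes the glue vectors $u=[32001011]$ and $v=[11111111]$. We find
\[ \renewcommand{\arraystretch}{1.2}
\begin{array}{c|cc|cc|cc|cc}
g&u&uv^2&-uv&-uv^3&-v&-u^2v&v^2&u^2v^2\\ \hline
24\nu(g)&6&0&6&0&6&6&0&12\\
24\nu(gr)&0&2&0&2&2&2&0&4
\end{array} \]
where each block is a pair of siblings.

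\medskip
{\em The hole $A_7^2D_5^2$.} For $u=[1112]$ and $v=[1721]$ we get
\[ \renewcommand{\arraystretch}{1.2}
\begin{array}{c|cc|cc|cc|cc}
g&v&u^2v&u&uv^2&uv&uv^5&uv^3&uv^7\\ \hline
24\nu(g)&0&3&0&3&6&0&0&6
\end{array} \]
Replacing $u$ by $-u$ exchanges the values in the last three pairs of siblings. This changes the sum of $S$ on $X_0(32)$, so both forms of level $(32,4)$ occur.

\medskip
{\em The hole $A_2^{12}$.} Let $u$ be a word of weight $6$ in the ternary Golay code. Its stabiliser acts as $S_6$ on its support. There are $45$ hexads meeting this support in two points, so one of them is fixed by a Sylow $2$-subgroup. Let $v$ be a word supported on it. The stabiliser of $v$ in the Sylow subgroup has order at least $8$. It fixes the two common points, because the words agree at exactly one of them. So it contains elements $r,r'$ acting as disjoint transpositions on the support of $u$.

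A non-trivial element of $M_{12}$ fixes at most four points. Hence $r$ and $r'$ exchange the two points outside both supports, and $rr'$ fixes exactly these and the two common points. All three involutions have positive trace on $\Lambda$. This trace must then be $8$, so they act trivially on their four fixed components. For $w=u,v,uv,uv^{-1}$ we obtain
\[ 24\nu(wr)=24\nu(wr')=0,4,0,0,\qquad 24\nu(wrr')=4,4,4,4\,. \]
This is the last entry of Table 2.

\subsection*{Classification}

\begin{thm}\label{main}
The boundary values of the holomorphic automorphic products of singular weight on even lattices of signature $(n,2)$, $n>2$ and even, form exactly $68$ equivalence classes. They are listed in Theorem \ref{cusp} and in Tables 1 and 2. They are the classes of the functions $\eta_{g_1,g_2}$, where $g_1,g_2\in\Co$ commute and fix a lattice of even rank $n-2>0$.
\end{thm}
{\em Proof:} Every boundary value is in the list by Theorems \ref{cusp} and \ref{eis}. Every entry of the list is equivalent to some $\eta_{g_1,g_2}$ by the previous subsection. Every such function is a boundary value by Theorem \ref{exist}.

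It remains to see that the $28+29+11$ entries are inequivalent. Suppose an entry is fixed by a unipotent element outside $\Gamma_{N,h}$. After moving a cusp in $T$ to $\infty$, it is then fixed by $\tau\mapsto\tau+1/p$ for some prime $p$. For $p|h$ this contradicts (P). For $p\nmid h$ it contradicts the formula for the widths. So each entry has the stated level. Entries of the same level differ in their weight, in the configuration of $T$ or, for level $(32,4)$, in the character of their constant terms. \eop

Comparison with the table of cycle shapes in \cite{Ko} shows that the eta products $\eta_g$ of positive weight fill $54$ of these classes. The other $14$ are those for which we constructed non-cyclic groups.

\end{document}
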